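\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\cl{{\mathcal L}}
\def\co{{\mathcal O}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}

\begin{document}

\title[Complements of Lagrangian tori]{Branched covers and the Gromov width of complements of Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cl\subset\CC^2$ be the union of the product tori whose factors enclose integer areas, and let $B(R)$ be the ball of capacity $R$. Hind determined the Gromov width of $B(R)\setminus\cl$ for $R\le5$ and $R=6$, and gave a lower bound in between. We give a simpler proof of his theorem. The hard case $R=5$ is settled by comparing the area of a holomorphic curve in a branched cover with the lengths of its ends.
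\end{abstract}

\maketitle

\section{Introduction}

Deleting a Lagrangian submanifold costs no volume, but Biran \cite{biran} discovered that it can lower the Gromov width. For families of disjoint tori this phenomenon has a dynamical meaning. A wandering domain of a nearly integrable system must miss the invariant tori, which led Lazzarini, Marco and Sauzin \cite{lms} to ask how large a ball can fit between them. Hind \cite{hind} studied a four dimensional model of their question, and the purpose of this note is to give a simpler proof of his result.

For $(z,w)\in\CC^2$ put $x=\pi|z|^2$ and $y=\pi|w|^2$, and let $\theta,\phi\in\RR/\ZZ$ be the corresponding angles, so that $\omega=dx\wedge d\theta+dy\wedge d\phi$. The ball of capacity $a$ is $B(a)=\{x+y<a\}$, and the Gromov width $c_G(U)$ is the supremum of those $a$ for which there is a symplectic embedding $B(a)\hookrightarrow U$. We write $\cl$ for the union of the tori
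$$L(k,l)=\{x=k,\ y=l\},$$
where $k$ and $l$ are positive integers.

\begin{theorem}[Hind \cite{hind}]\label{main}
$$
c_G(B(R)\setminus\cl)=
\left\{
\begin{array}{ll}
R & R\le2;\\
2 & 2<R\le3;\\
R-1 & 3<R\le4;\\
3 & 4<R\le5;\\
\ge R-2 & 5<R\le6;\\
4 & R=6.
\end{array}
\right.
$$
\end{theorem}

The first line holds because $B(2)$ misses $\cl$, which also gives the lower bound in the second. As the width is nondecreasing in $R$, the other lower bounds follow from Proposition \ref{con}. The upper bounds in lines 2, 3 and 6 are the cases $n=1,2$ of Proposition \ref{one}, and the upper bound in line 4 is Proposition \ref{two}.

Nearly all of the difficulty is in line 4, where one must show that a closed ball of capacity $3$ in $B(5)$ meets $L(1,2)\cup L(2,2)$. The proof in \cite{hind} follows Hind and Kerman \cite{hk} and Boustany \cite{karim}. It produces two holomorphic buildings of high degree and deforms them to smooth spheres with a prescribed intersection pattern, both steps being quoted from \cite{karim}. A series of blow ups and blow downs then places the tori in $T^*T^2$. There the classification of exact tori from \cite{dgi} and Gromov's intersection theorem \cite{gr} give a contradiction.

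We keep only the first step, and prove directly the little that we need about the building. Everything after it is replaced by passing to a cyclic branched cover. The cover stretches the tori in one direction without thinning their Weinstein neighborhoods, and the contradiction comes from Stokes' theorem. No deformation of buildings, no blowing down, and no intersection or classification theorem for Lagrangians is used.

The other ideas have earlier sources. Section 2 streamlines Hind's construction, and Proposition \ref{one} follows his argument; the bounds for $R=3,6$ go back to Biran and Cornea \cite{bc}. Sections through many points of two tori were introduced in \cite{hk}, the count of their components is in the style of Cieliebak and Mohnke \cite{cm}, and broken fibers were analyzed in \cite{dgi} and, for several tori, in \cite{cdr}. Covering spaces are a familiar device for Lagrangians in cotangent bundles, see \cite{ls}, but we have not seen branched covers used as they are here. Recently Faisal \cite{faisal} has given a short derivation of the intersection theorems of \cite{hk,karim} from a bound on the Lagrangian capacity. It finds intersections with toric fibers, and does not apply directly to line 4, because neither torus is known to be a toric fiber once the ball is blown up.

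\section{Constructions}

All the nontrivial lower bounds are contained in one statement.

\begin{proposition}\label{con}
Let $m\in\{1,2\}$, $2m+1<R\le2m+2$ and $a<R-m$. Then $B(a)\hookrightarrow B(R)\setminus\cl$.
\end{proposition}

We will move the tori off the standard ball. To \emph{move} a family of tori means to apply a Hamiltonian isotopy to each of them while keeping them disjoint. Cutting off the Hamiltonians near the moving tori realizes such a motion by a single ambient Hamiltonian isotopy. The first step opens a passage through the outer tori.

\begin{lemma}\label{gate}
Let $n\ge3$ and $\rho>0$. The tori $L(k,l)$ with $k+l=n$ can be moved inside the shell $\{|x+y-n|<\rho\}$ so that they miss the cylinder $C=\{y=1,\ \theta=0\}$ and, if $n\ge4$, also the cylinder $C'=\{x=1,\ \phi=0\}$.
\end{lemma}

\begin{proof}
The Hopf quotient $S$ of $\partial B(n)$ is a sphere with coordinates $y\in[0,n]$ and $c=\phi-\theta$, and area form $dy\wedge dc$. The torus $L(n-l,l)$ is the preimage of the circle $\{y=l\}$. Hamiltonian isotopies of $S$ lift to Hamiltonian isotopies supported in the shell. So we may replace these circles by any nested circles $\Gamma_1,\dots,\Gamma_{n-1}$ which cut $S$ into regions of area $1$.

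Fix a small $\eta>0$, and take a smooth convex closed disk $D$ of area $1$ in the rectangle
$$\{1-\eta<y<3,\ 0<c<\tfrac12\}.$$
It has to overlap $\{y<1\}$, so $\Delta=D\cup\{y\le1\}$ is a disk of area less than $2$. Put $\Gamma_1=\partial D$. If $n=3$, let $\Gamma_2$ bound a disk of area $2$ with $\Delta$ in its interior. If $n\ge4$, let $D'$ and $\Delta'$ be the images of $D$ and $\Delta$ under the exchange of $z$ and $w$, which acts by $(y,c)\mapsto(n-y,-c)$. Then $\Delta$ and $\Delta'$ are disjoint. We put $\Gamma_{n-1}=\partial D'$ and choose $\Gamma_2,\dots,\Gamma_{n-2}$ in the annulus between $\Delta$ and $\Delta'$, as the areas allow. Only the torus over $\partial D$ can now meet $C$, and only the torus over $\partial D'$ can meet $C'$.

Choose $h:\RR/\ZZ\to[-2\eta,2\eta]$ with mean zero and $h=\eta$ on $[0,\frac12]$. To the torus over $\partial D$ apply the Hamiltonian flow
$$(x,\theta,y,\phi)\mapsto(x,\theta,y+th(\phi),\phi),\qquad 0\le t\le1.$$
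Its points with $\theta=0$ have $\phi=c\in(0,\frac12)$, so they end in $\{y>1\}$, and the torus leaves $C$. If $n\ge4$ it stays in $\{x>1\}$, away from $C'$, and we apply the mirror image of this flow to the torus over $\partial D'$. These two tori remain disjoint because $c$ is preserved. They remain disjoint from the others because every point that moves leaves $\partial B(n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{con}]
We may assume $m+1<a<R-m$. The tori in $B(a)$ are then those with $k+l\le m+1$, and the other tori in $B(R)$ have $m+2\le k+l\le2m+1$. Apply Lemma \ref{gate} to these outer tori, with $\rho$ so small that the $m$ shells are disjoint, their closures lie in $B(R)\setminus\overline{B(a)}$, and $2m\rho<R-a-m$.

Intersect the moved outer tori with $\{y=1\}$ and project to the $z$-plane. The result is compact and misses the ray $\{\theta=0\}$. Hence it lies in $m$ closed annular sectors which miss this ray and have total area less than $2m\rho$. Let $U$ be the disk $\{x<R-1\}$ with these sectors removed. Both $U$ and $U\cap\{x>a-1\}$ are connected, and the latter has area greater than $m$, so it contains a smooth closed disk of area $m$. In a connected surface, any two such disks are related by a compactly supported Hamiltonian isotopy. We can therefore carry $\{x\le m\}$ into $\{x>a-1\}$ inside $U$. Taking the product with the circle $\{y=1\}$ moves $L(1,1),\dots,L(m,1)$ out of $B(a)$, within $B(R)$ and without meeting any other torus.

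If $m=2$ there remains $L(1,2)$, which we move out in the same way with $z$ and $w$ exchanged. It stays in $\{x=1\}$, and so avoids the two tori just moved, which lie in $\{x>a-1\}$. We obtain a Hamiltonian diffeomorphism of $B(R)$ taking $\cl\cap B(R)$ off $B(a)$, and its inverse gives the embedding.
\end{proof}

\section{Obstructions}

\subsection{Stretching the neck}

We begin with the standard facts to be used, besides positivity of intersections and the factorization of holomorphic curves through simple ones.

Let $M$ be the nontrivial $S^2$ bundle over $S^2$, with a symplectic form $\omega$ for which the fibers are symplectic. It is symplectomorphic to a K\"ahler blow up of $\CC P^2$ at one point \cite{mcd,lm}. Let $F$ be the fiber class and $E$ the exceptional class, so $F\cdot F=0$, $F\cdot E=1$, $c_1(F)=2$ and $c_1(E)=1$.

\medskip\noindent
{\bf (R) Ruled surfaces} \cite{gr,mcd,ms}. For every compatible almost complex structure there is a holomorphic sphere, possibly nodal, in the class $F$ through any point, and one in the class $E+KF$ through any $2K$ points. Any two disjoint embedded symplectic spheres in the class $F$ are fibers of a fibration $M\to S^2$ with symplectic fibers.
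\medskip

Let $L\subset M$ be a Lagrangian torus or a disjoint union of two. Each torus has zero area and zero self-intersection, so is null-homologous. Choose a flat metric on $L$ for which $W=\{|p|\le1\}\subset T^*L$ embeds as a Weinstein neighborhood. In orthonormal flat coordinates $\omega=\sum dp_i\wedge dq_i$, and we consider almost complex structures of the form
\begin{equation}\label{J}
\partial_{q_i}\mapsto-f(|p|)\,\partial_{p_i},\qquad f>0.
\end{equation}
Fix finitely many \emph{marked points} on $L$. On $T^*L$ take \eqref{J} with $f$ constant near $0$ and $f(r)=r$ for $r\ge1$, and perturb it in small closed balls around the marked points. Call the result $J_{\rm in}$. On $M\setminus L$ take a compatible $J$ which is given by \eqref{J} with $f(r)=r$ on $W\setminus L$. We may require some prescribed disjoint symplectic spheres in $M\setminus W$ to be $J$-holomorphic. Finally, let $J_\tau$ equal $J$ outside $W$, and the pullback of $J_{\rm in}$ under $p\mapsto e^\tau p$ inside $W$.

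By a \emph{curve} we mean a nonconstant finite energy $J$-holomorphic sphere in $M\setminus L$ with zero or more punctures. Its \emph{ends} are asymptotic to closed geodesics of $L$. A curve $u$ therefore has a class in $H_2(M,L)$, an area $\omega(u)>0$ and an even Maslov index $\mu(u)$. Moreover
\begin{equation}\label{length}
\omega(u)\ \ge\ \text{the total length of the ends of }u.
\end{equation}
Indeed, let $\alpha=p\,dq/|p|$. Since $d\alpha\ge0$ on $u\cap W$, the integral of $\alpha$ over $u\cap\{|p|=r\}$ is at least this total length. The area of $u\cap\{|p|\le r\}$ is $r$ times that integral, and we let $r\to1$.

\medskip\noindent
{\bf (C) Compactness} \cite{behwz,cm0}. A sequence of possibly nodal $J_\tau$-holomorphic spheres in a class $A$, with $\tau\to\infty$, has a subsequence converging to a building of genus zero. The top level consists of curves whose classes add up to $A$. The lower levels lie in the symplectization $T^*L\setminus L$ and in $(T^*L,J_{\rm in})$. If the spheres pass through a marked point, so does the level in $T^*L$.
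\medskip

We discard constant components, joining their neighbors by nodes so that the building remains a tree. A connected component of the union of the lower levels will be called a \emph{piece}. The ends of a piece are the ends of curves attached to it. Their classes are nonzero and add up to zero in $H_1(L)$, so there are at least two of them. The curves and pieces are the vertices of a tree, whose edges are the ends and the top level nodes. In particular, the ends of a piece belong to different curves.

\medskip\noindent
{\bf (T) Transversality} (see \cite[Sections 2 and 3]{dgi} and \cite{wendl}). For generic $J_{\rm in}$, the simple spheres in $T^*L$ with $s$ punctures through $k\ge1$ given marked points form a manifold of dimension $2s-2-2k$. Given a countable set $\co$ of closed geodesics, for generic $J$ the simple curves with $s$ ends and Maslov index $\mu$ form a manifold of dimension $s-2+\mu$, and each end required to lie on a given member of $\co$ lowers the dimension by one.
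\medskip

Thus a simple curve with $s'$ ends outside $\co$ satisfies
\begin{equation}\label{index}
\mu(u)\ge2-s'.
\end{equation}
In particular simple planes and simple closed spheres have $\mu\ge2$.

\subsection{Balls avoiding one torus}

Suppose $L\subset B(R)$ and a closed ball of capacity $a$ embeds in $B(R)\setminus L$. Compactify $B(R)$ by a line at infinity $\Sigma$ and blow up the ball. This gives a manifold $X$ as above, with $\omega(\Sigma)=R$, $\omega(E)=a$ and $F=\Sigma-E$. We have
\begin{equation}\label{split}
H_2(X,L)=H_2(\CC^2,L)\oplus\ZZ\Sigma\oplus\ZZ E,
\end{equation}
and on the first summand $\omega$ and $\mu$ are the same as in $\CC^2$.

\begin{proposition}\label{one}
For every positive integer $n$ we have
$$c_G(B(R)\setminus L(n,n))\le\max(2n,R-n).$$
\end{proposition}

\begin{proof}
If not, we can form $X$ with $L=L(n,n)$ and $\max(2n,R-n)<a<R$. Make $\Sigma$ and $E$ holomorphic, and take a limit of spheres in the class $F$ through a marked point. The limit has a piece, hence at least two curves. Their total area is $R-a<n$, so none of them covers $\Sigma$ or $E$. Therefore exactly one meets $\Sigma$ and exactly one meets $E$, in each case with intersection number $1$.

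By \eqref{split}, a class $A$ with $A\cdot\Sigma=0$ and $A\cdot E=j$ has area
$$n\bigl(\tfrac12\mu(A)+j\bigr)-ja.$$
For $j=0$ this is a multiple of $n$, so every curve meets $\Sigma$ or $E$. Hence there are just two curves, one meeting each. Both are simple, and both are planes because the building is a tree. Their Maslov indices are at least $2$ and add up to $4$. The plane meeting $E$ thus has area $2n-a<0$, which is absurd.
\end{proof}

\subsection{Balls avoiding two tori}

It remains to prove the upper bound in line 4.

\begin{proposition}\label{two}
A closed ball of capacity $3$ does not embed symplectically in $B(5)\setminus(L(1,2)\cup L(2,2))$.
\end{proposition}

\subsubsection{Outline.}

If it did, the blow up $X$ would have fibers of area $2$, and all areas in $X$ would be integers. One should picture each torus as lying over a circle in the base of the ruling, so that the base is cut into two disks and an annulus. A section through many points of the tori then breaks into parts of fibers and three curves, one over each region.

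Proposition \ref{three} is a homological version of this picture, and we use it twice. In $X$ it gives two fibers, outside which area is half the Maslov index. In a cover branched along these fibers it gives a curve of area at most $1$ with an end that winds around the base. If the degree of the cover is large, this end is too long for \eqref{length}.

\subsubsection{Leaves.}

To treat $X$ and its covers together, let $L=L_1\cup L_2\subset M$ be any pair of disjoint Lagrangian tori, and assume
\begin{equation}\label{hyp}
\omega(F)=2,\qquad\omega(H_2(M,L))\subset\ZZ,\qquad[\omega]\ne c_1(M).
\end{equation}
Let $b=\omega(E)$, let $\ell$ be the length of the shortest closed geodesic, and fix an integer
$$K>b+(b+2)/\ell.$$
Mark $K$ points on each torus. Closed geodesics of length at most $1$ have only finitely many directions, so we can arrange that none of them meets the projections to $L$ of two of the balls around the marked points. Next choose $J_{\rm in}$ generic. By (T), only countably many simple spheres in $T^*L$ have $k+1$ punctures and pass through $k$ marked points for some $k\ge1$. Let $\co$ consist of the geodesics underlying their punctures, with all their covers. Then choose $J$ generic for $\co$.

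A \emph{leaf} is the top level of a limit of spheres in the class $F$, and a \emph{closed leaf} is a curve without ends in this class. Closed leaves are embedded, by adjunction, and pairwise disjoint. If $T$ is one of them, then $T\cdot u\ge0$ for every curve $u$, and this number depends only on the class of $u$ in $H_2(M,L)$. We call $u$ \emph{vertical} if $T\cdot u=0$ for all closed leaves $T$, and \emph{horizontal} otherwise. The components of a leaf are vertical, because $F\cdot F=0$.

\begin{lemma}\label{leaves}
\leavevmode
\begin{enumerate}
\item A leaf which is not closed consists of two planes, called half leaves, each of area $1$ and Maslov index $2$. Their ends represent opposite classes on one torus. There are half leaves on both tori.
\item A vertical curve covers a closed leaf or a half leaf. In particular its area equals half its Maslov index, and is at least the number of its ends.
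\item All half leaves on the same torus have parallel ends.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Areas are positive integers, so a leaf which is not closed consists of two curves of area $1$. These are simple. If there is a piece, they are planes joined by it, and otherwise they are spheres. Either way each has $\mu\ge2$, and so $\mu=2$. Spheres are impossible, since $[\omega]-c_1$ vanishes only on multiples of $F$. Spheres through a marked point of $L_i$ give half leaves on $L_i$.

(2) There is a leaf through every point of $M\setminus L$. By (T) the half leaves lie in one dimensional families, so they fill a set of measure zero, and the closed leaves are dense. Given $\xi\in M\setminus L$, take closed leaves $T_k$ through points tending to $\xi$. Each is $J_\tau$-holomorphic for large $\tau$, so a subsequence converges to a leaf with a component $P$ through $\xi$. Let $u$ be a vertical curve through $\xi$. If it did not cover $P$, it would have an isolated intersection with $P$, which would persist and give $T_k\cdot u>0$ for large $k$. This proves (2), and also shows that half leaves which meet are equal.

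(3) Consider a leaf with ends in the classes $\pm\gamma\in H_1(L_i)$. For small $r$ its two planes cross $\{|p|=r\}$ in circles, on which $p$ is close to the two endpoints of the diameter of $\{|p|\le r\}\subset\RR^2$ parallel to $\gamma$. Cut the planes there and join them by an annulus homotopic to the product of this diameter with a loop in the class $\gamma$. We get a closed surface in the class $F$. Do the same for a leaf whose ends $\pm\gamma'$ are not parallel to $\gamma$. The two leaves are disjoint and the two diameters cross once, so $F\cdot F=\pm\gamma\cdot\gamma'\ne0$, a contradiction.
\end{proof}

We call a geodesic or an end on $L_i$ \emph{parallel} if it is parallel to the ends of the half leaves, and \emph{transverse} otherwise. Only horizontal curves have transverse ends.

\subsubsection{Sections through many points.}

We need two facts about the lower levels.

\begin{lemma}\label{pieces}
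Suppose a piece $Q$ has $s$ ends and contains $k$ marked points.
\begin{enumerate}
\item We have $s\ge k+1$. If equality holds, all ends of $Q$ belong to $\co$.
\item If $k\ge2$, then $Q$ has a transverse end.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assign each of the marked points to one component $v$ of $Q$ in $T^*L$ passing through it. Let $k_v$ be the number assigned to $v$, and $s_v\ge1$ the number of positive punctures of $v$. The components form a tree, and each edge uses up at most one positive puncture. Hence
$$s-1\ge\sum_v(s_v-1).$$
If $k_v\ge1$, then (T) shows that the simple sphere underlying $v$ has at least $k_v+1$ punctures. So $s_v-1\ge k_v$ for all $v$, and $s\ge k+1$.

In the case of equality $s_v=k_v+1$ for all $v$. Components in $T^*L$ have at least two punctures, so each covers one of the spheres used to define $\co$. A component in the symplectization has just one positive puncture, homologous to the sum of the negative ones. By the triangle inequality it is no longer than they are together. Thus the component has $\int d\alpha=0$ and covers a trivial cylinder. Going up through the levels, we see that the ends of $Q$ belong to $\co$.

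(2) Suppose all ends of $Q$ are parallel. Since $Q$ is a tree, the class of any puncture of any component is, up to sign, a sum of classes of ends, so it is parallel too. Choose the coordinates with $\partial_{q_1}$ in this direction. Then $q_2$ is a circle valued function whose fibers in $L_i$ are closed geodesics. They have length at most $1$, by \eqref{length} for a half leaf. So $q_2$ maps the balls around the marked points of $L_i$ to disjoint arcs.

Let $c$ lie outside these arcs, be a regular value of $q_2$ on every component, and differ from the limits of $q_2$ at the punctures. In each component the level set $\{q_2=c\}$ is a compact $1$-manifold. By \eqref{J}, the value of $dp_2$ on a tangent vector to it is $f$ times the value of $dq_2$ on a normal vector, and this is nonzero. As $p_2$ cannot be strictly monotone on a circle, the level set is empty. Such $c$ are dense outside the arcs, while $q_2$ is continuous on the connected set obtained by filling in the punctures of $Q$. Hence $Q$ meets at most one of the balls.
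\end{proof}

\begin{proposition}\label{three}
There are curves $u_0,u_1,u_2$ with the following properties.
\begin{enumerate}
\item Each $u_j$ is horizontal, and $T\cdot(u_0+u_1+u_2)=1$ for every closed leaf $T$.
\item Each $u_j$ has a transverse end. For $i=1,2$ the curve $u_i$ has only one, and it lies on $L_i$.
\item $\mu(u_j)\le2$ for each $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a limit of spheres in the class $E+KF$ through the $2K$ marked points. Its curves have total area $2K+b$ and total Maslov index $4K+2$. Suppose there are $n$ curves and $m$ pieces. By Lemma \ref{pieces}(1) the number of ends is $2K+m+e$ with $e\ge0$, and at most $e$ pieces have an end outside $\co$. Counting the edges of the tree gives
\begin{equation}\label{count}
n\ge2K+1+e.
\end{equation}

Every closed leaf has total intersection number $1$ with the curves. So the horizontal curves are simple, and each of them meets a closed leaf which misses the others. Now $H_2(M,L;\QQ)$ has dimension $6$. It contains the $3$ dimensional subspace $V$ spanned by $F$ and one half leaf on each torus, and closed leaves pair trivially with $V$. The horizontal curves are linearly independent modulo $V$, so there are at most three of them.

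By \eqref{count} at least $2K-2$ curves are vertical. This leaves area at most $b+2$ for the horizontal curves, which therefore have at most $(b+2)/\ell$ ends by \eqref{length}. The vertical curves have at most $2K+b$ ends by Lemma \ref{leaves}(2). Hence
$$m\le b+(b+2)/\ell<K.$$
So on each torus some piece contains two marked points, and has a transverse end by Lemma \ref{pieces}(2).

A piece with a transverse end has at least two, since the classes of its ends add up to zero. Consider the subgraph of our tree formed by the transverse ends. It is a forest whose vertices are at most three curves and at least two pieces, with every piece of degree at least $2$. The only possibility is a path
$$u_1\ \text{---}\ Q_1\ \text{---}\ u_0\ \text{---}\ Q_2\ \text{---}\ u_2,$$
where $Q_i$ is a piece on $L_i$. This gives (1) and (2).

The remaining $n-3$ curves are vertical and have $\mu\ge2$. By \eqref{count},
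$$\mu(u_0)+\mu(u_1)+\mu(u_2)\le6-2e.$$
A curve has at most one end on each piece, so at most $e$ ends outside $\co$. Thus \eqref{index} gives $\mu(u_j)\ge2-e$. Subtracting two of these inequalities from the sum gives (3).
\end{proof}

\subsubsection{Two fibers.}

Assume now that Proposition \ref{two} fails. Form the blow up $X$ with $R=5$, $a=3$, $L_1=L(1,2)$ and $L_2=L(2,2)$. It satisfies \eqref{hyp}, by \eqref{split}.

\begin{lemma}\label{fibers}
There are disjoint embedded symplectic spheres $T_1,T_2\subset X\setminus L$ in the class $F$ such that for all $A\in H_2(X,L)$
\begin{equation}\label{mono}
\omega(A)=\tfrac12\mu(A)+(T_1+T_2)\cdot A.
\end{equation}
Moreover $(T_1-T_2)\cdot A=\lambda(\partial A)$ for a homomorphism $\lambda:H_1(L)\to\ZZ$ which is surjective on each $H_1(L_i)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{three} and choose a closed leaf $T_j$ meeting $u_j$, for $j=0,1,2$. Then $T_j\cdot u_k$ is $1$ if $j=k$ and $0$ otherwise. For $i=1,2$ the difference $T_i-T_0$ pairs trivially with closed classes, so it defines a homomorphism $\lambda_i:H_1(L)\to\ZZ$. This vanishes on the ends of half leaves, hence on all parallel classes. Modulo these, $\partial u_1$ is a transverse class on $L_1$ and $\partial u_2$ is one on $L_2$. It follows that $\lambda_i$ is surjective on $H_1(L_i)$ and zero on the other torus. So $\lambda=\lambda_1-\lambda_2$ is as claimed.

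Put $\delta=\omega-\frac12\mu$ and $\delta_j=\delta(u_j)$. The $\delta_j$ are nonnegative integers, since $\omega(u_j)\ge1$ and $\mu(u_j)\le2$. The $u_j$ form a basis modulo the subspace $V$ above, on which $\delta$ vanishes. Therefore $\delta(A)=\sum_j\delta_j\,T_j\cdot A$. Taking $A=E$ gives $\delta_0+\delta_1+\delta_2=2$, and so
$$\delta(A)=2\,T_0\cdot A+\delta_1\lambda_1(\partial A)+\delta_2\lambda_2(\partial A).$$
Each $L_i$ bounds a disk $\{z=\mathrm{const},\ y\le2\}$ in $\CC^2$, with area $2$ and Maslov index $2$. Its class has $\delta=1$, so $\delta_i$ is odd. Hence $\delta_1=\delta_2=1$ and $\delta_0=0$, which is \eqref{mono}.
\end{proof}

\subsubsection{The branched cover.}

By (R) there is a fibration $g:X\to S^2=\CC\cup\{\infty\}$ with symplectic fibers, such that $T_1=g^{-1}(0)$ and $T_2=g^{-1}(\infty)$. We orient the base compatibly with $\omega$, so that $\lambda$ is the winding number of $g$ about $0$. Rescale the metric on $L$ until $W$ misses $T_1\cup T_2$. Then choose an odd positive integer $N$ with $N>|\lambda(\gamma)|$ for all closed geodesics $\gamma$ of length at most $1$, and define
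$$Y=\{(\zeta,\xi)\in S^2\times X\mid\zeta^N=g(\xi)\}.$$
The first projection $\tilde g:Y\to S^2$ is an $S^2$ bundle, nontrivial because $N$ is odd. The second projection $\nu:Y\to X$ is an $N$-fold cover branched along $T_1\cup T_2$. We denote preimages under $\nu$ by a tilde.

Since $\lambda$ is surjective on $H_1(L_i)$, each $\tilde L_i$ is a single torus, and we give it the lifted metric. A closed geodesic in $\tilde L_i$ projects to one of the same length on which $\lambda$ is divisible by $N$. If the length is at most $1$, then $\lambda$ must vanish on the projection. Consequently
\begin{equation}\label{short}
\text{all closed geodesics in $\tilde L_i$ of length at most $1$ have the same direction,}
\end{equation}
up to orientation.

Take disjoint disks around $0$ and $\infty$ which miss $\tilde g(\tilde W)$. Let $\sigma\ge0$ be a $2$-form supported in these disks, positive at their centers and with integral $1$ over each, and set
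$$\tilde\omega=\nu^*\omega+\tilde g^*\sigma.$$
Both terms of $\tilde\omega^2=\nu^*\omega^2+2\,\nu^*\omega\wedge\tilde g^*\sigma$ are nonnegative. The first is positive off $\tilde T_1\cup\tilde T_2$ and the second is positive along it. So $\tilde\omega$ is symplectic. The fibers are symplectic of area $2$, the set $\tilde W$ is the unit cotangent disk bundle of $\tilde L$, and
\begin{equation}\label{area}
\tilde\omega(A)=\omega(\nu_*A)+(\tilde T_1+\tilde T_2)\cdot A\in\ZZ\qquad\text{for }A\in H_2(Y,\tilde L).
\end{equation}
Also $[\tilde\omega]^2\ge16N>8=c_1(Y)^2$. Thus $(Y,\tilde L)$ satisfies \eqref{hyp}.

Apply Proposition \ref{three} to $Y$, with $\tilde T_1$ and $\tilde T_2$ holomorphic. These spheres are closed leaves, so each meets only one of the three curves. Let $u$ be one of the three which misses both. Off $\tilde T_1\cup\tilde T_2$ the forms $\nu^*\omega+t\,\tilde g^*\sigma$, $0\le t\le1$, are symplectic, and they agree near $\tilde L$. Hence $u$ and $\nu\circ u$ have the same Maslov index, and \eqref{area} and \eqref{mono} give
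$$\tilde\omega(u)=\omega(\nu\circ u)=\tfrac12\mu(u)\le1.$$
By \eqref{length}, the ends of $u$ have length at most $1$, as do the ends of the half leaves. So by \eqref{short} every end of $u$ is parallel. But $u$ has a transverse end. This contradiction proves Proposition \ref{two}, and with it Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{biran} P. Biran, Lagrangian barriers and symplectic embeddings, Geom. Funct. Anal. 11 (2001), 407--464.

\bibitem{bc} P. Biran and O. Cornea, Rigidity and uniruling for Lagrangian submanifolds, Geom. Topol. 13 (2009), 2881--2989.

\bibitem{behwz} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, Compactness results in symplectic field theory, Geom. Topol. 7 (2003), 799--888.

\bibitem{karim} K. Boustany, Packing integral tori in del Pezzo surfaces, arXiv:2308.09334.

\bibitem{cm0} K. Cieliebak and K. Mohnke, Compactness for punctured holomorphic curves, J. Symplectic Geom. 3 (2005), 589--654.

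\bibitem{cm} K. Cieliebak and K. Mohnke, Punctured holomorphic curves and Lagrangian embeddings, Invent. Math. 212 (2018), 213--295.

\bibitem{cdr} L. C\^ot\'e and G. Dimitroglou Rizell, Linking of Lagrangian tori and embedding obstructions in symplectic $4$-manifolds, arXiv:1909.04753.

\bibitem{dgi} G. Dimitroglou Rizell, E. Goodman and A. Ivrii, Lagrangian isotopy of tori in $S^2\times S^2$ and $\CC P^2$, Geom. Funct. Anal. 26 (2016), 1297--1358.

\bibitem{faisal} S. Faisal, Packing integral Lagrangian tori, arXiv:2612.00357.

\bibitem{gr} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, Invent. Math. 82 (1985), 307--347.

\bibitem{hind} R. Hind, On the Gromov width of complements of Lagrangian tori, arXiv:2405.03866.

\bibitem{hk} R. Hind and E. Kerman, Packing Lagrangian tori, Geom. Topol. 28 (2024); arXiv:2109.01772.

\bibitem{lm} F. Lalonde and D. McDuff, The classification of ruled symplectic $4$-manifolds, Math. Res. Lett. 3 (1996), 769--778.

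\bibitem{ls} F. Lalonde and J.-C. Sikorav, Sous-vari\'et\'es lagrangiennes et lagrangiennes exactes des fibr\'es cotangents, Comment. Math. Helv. 66 (1991), 18--33.

\bibitem{lms} L. Lazzarini, J.-P. Marco and D. Sauzin, Measure and capacity of wandering domains in Gevrey near-integrable exact symplectic systems, Mem. Amer. Math. Soc. 257 (2019).

\bibitem{mcd} D. McDuff, The structure of rational and ruled symplectic $4$-manifolds, J. Amer. Math. Soc. 3 (1990), 679--712.

\bibitem{ms} D. McDuff and D. Salamon, $J$-holomorphic curves and symplectic topology, second edition, Amer. Math. Soc., 2012.

\bibitem{wendl} C. Wendl, Automatic transversality and orbifolds of punctured holomorphic curves in dimension four, Comment. Math. Helv. 85 (2010), 347--407.

\end{thebibliography}

\end{document}
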